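\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CW}{\mathcal W}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\ST}{\mathsf T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Exit of a droplet for the stochastic Allen-Cahn equation]{Exit of a droplet for the mass-conserving stochastic Allen-Cahn equation: sliding versus nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit problem for the stochastic mass-conserving Allen-Cahn equation on a smooth planar domain. The noise is additive, has small variance $\eta$, is white in time and has correlation length $\ell$ in space. The solution starts as a semicircular droplet of radius $\delta\le\ell$, attached to the boundary at a local maximum of the curvature. Antonopoulou, Bates, Bl\"omker and Karali conjectured that such a droplet escapes by sliding along the boundary. We prove that this is true below an explicit critical correlation length of order $\sqrt\delta$, and false above it. To logarithmic accuracy the lifetime of the droplet is $\exp(\min\{V,1/2\}/\eta)$. Here $V$ is an explicit multiple of $\ell^2/\delta$ times the drop in curvature, and $1/2$ is the cost of flipping the phase in the bulk. The proof derives the droplet's law of motion for all forcings of action less than $1/2$, including those which displace the two phases by an amount of order one.
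\end{abstract}

\maketitle

\textbf{Keywords:} {\small Stochastic Allen-Cahn, mass conservation, droplet's motion, exit problem, large deviations, metastability, nucleation.}

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. We consider
\begin{equation}\label{spde}
\begin{split}
&du=\big(\eps^2\Delta u-f(u)+\langle f(u)\rangle\big)\,dt+\sqrt\eta\,dW\quad\text{in }\Omega,\\
&\partial_nu=0\quad\text{on }\partial\Omega,\qquad u(0)=u_0.
\end{split}
\end{equation}
Here $\langle\cdot\rangle$ is the average over $\Omega$, and $f=F'$ with $F(u)=\frac14(1-u^2)^2$. The noise has zero average, so the mass is conserved. We fix it by
\begin{equation}\label{mass}
\int_\Omega(u+1)\,dx=\pi\delta^2,\qquad 0<\eps\ll\delta\ll1 .
\end{equation}
This is the mass of a half disc of radius $\delta$ filled with the phase $+1$ and surrounded by the phase $-1$.

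The deterministic equation goes back to Rubinstein and Sternberg \cite{RSt}. As $\eps\to0$ its interfaces move by volume preserving curvature flow, \cite{CHL}. Alikakos, Chen and Fusco \cite{ACF} constructed an approximately invariant manifold of semicircular droplets attached to $\partial\Omega$, and showed that these droplets drift towards local maxima of the curvature. Bates and Jin \cite{BJ} found a true invariant manifold nearby.

Antonopoulou, Bates, Bl\"omker and Karali \cite{ABBK} added a spatially smooth noise. They derived a stochastic equation for the center of the droplet, and proved that the solution stays near the manifold for times polynomial in $1/\eps$. Schindler and Bl\"omker \cite{SB} obtained similar results for interior droplets of the Cahn-Hilliard equation. On much longer time scales the droplet must leave a maximum of the curvature. In \cite[Remark 2.11]{ABBK} it is asked how this happens, and it is conjectured that for weak noise the droplet leaves along the manifold. In this paper we answer that question.

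Exit problems for reaction-diffusion equations have been studied since Faris and Jona-Lasinio \cite{FJ}; see \cite{SS} for a general theory and \cite{BDW} for an Eyring-Kramers law in two dimensions. The general theory expresses the exit time through a quasipotential. For white noise the quasipotential is an energy difference, and the sharp interface limit of the corresponding action was analyzed in \cite{KORV,MR}. For smooth noise the dynamics is not reversible, and no such formula is available. The stochastic sharp interface limits in \cite{FY,XZ} hold on bounded time intervals and for noise smoothed in time, so they do not address the question either.

\subsection{Assumptions on the noise}
Let $\rho\in C_c^\infty(\R^2)$ be radial and nonnegative, with $\|\rho\|_{L^2}=1$. For $k\in L^2(\R^2)$, with norm $\|k\|$, put
$$\mathcal Rk(x):=\frac1\ell\int_{\R^2}\rho\Big(\frac{x-y}\ell\Big)k(y)\,dy.\leqno{\rm(N1)}$$
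Let $\widetilde W$ be a cylindrical Wiener process on $L^2(\R^2)$ and $\Pi\varphi:=\varphi-\langle\varphi\rangle$. We assume
$$W=\Pi\mathcal R\widetilde W,\qquad \delta\le\ell .\leqno{\rm(N2)}$$
So $W$ is a stationary field of unit variance and correlation length $\ell$, with its average removed. It satisfies the structural assumptions of \cite{ABBK}. A noise which is fixed on the scale of the droplet corresponds to $\ell=\delta$. A noise which does not depend on $\delta$, as in \cite[Remark 1.1]{ABBK}, corresponds to a fixed $\ell$.

The droplet is moved by the tangential derivative of the noise, averaged over its area. This has variance $q/\ell^2$, where
$$q:=\int_{\R^2}\Big(\frac1{|B^+|}\int_{B^+}\partial_1\rho(x-y)\,dx\Big)^2dy,\qquad B^+:=\{|x|<\delta/\ell,\ x_2>0\}.\leqno{\rm(N3)}$$
The number $q$ lies between two positive constants, and tends to $\|\partial_1\rho\|_{L^2}^2$ as $\delta/\ell\to0$.

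\subsection{The droplet}
With $c_0:=2\sqrt2/3$, the energy
$$E(u):=\int_\Omega e\,dx,\qquad e:=\frac1{c_0}\Big(\frac\eps2|\nabla u|^2+\frac1\eps F(u)\Big),$$
approximates the length of the interface. We identify points of $\partial\Omega$ with their arc-length parameter, and all balls are intersected with $\overline\Omega$.

\begin{definition}
For $\xi\in\partial\Omega$, the gap $g(u,\xi)$ is the infimum of all $\theta>0$ such that $u\ge1-\theta$ in $B_{(1-\theta)\delta}(\xi)$ and $u\le-1+\theta$ outside $B_{(1+\theta)\delta}(\xi)$. We put $g(u):=\min_\xi g(u,\xi)$.
\end{definition}

Let $K$ be the curvature of $\partial\Omega$, positive for a disc, and let $p$ be a local maximum of $K$. We denote by $\CS(\vartheta,r_1)$ the set of $u\in H^1(\Omega)\cap C(\overline\Omega)$ which satisfy \eqref{mass} and
\begin{equation}\label{base}
\|u\|_\infty\le1+\eps^{2/3},\qquad E(u)\le4\delta,\qquad g(u,\xi)\le\vartheta\ \text{ for some }\xi\text{ with }|\xi-p|\le r_1 .
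\end{equation}
For small $\delta$ and $\eps$ it contains $\tanh((\delta'-|x-p|)/\sqrt2\eps)$, with a suitable $\delta'=\delta+O(\delta^2)$.

\subsection{The neighborhoods}
Let $J=(p_-,p_+)$ be an arc around $p$ such that $K'>0$ on $[p_-,p)$ and $K'<0$ on $(p,p_+]$. Put
$$\Delta K:=K(p)-\max\{K(p_-),K(p_+)\}.$$
We use two neighborhoods of the droplets centered on $J$.

The set $\mathcal N$ consists of those $u$ for which, for some $\xi\in J$,
$$|\{u\ge0\}\setminus B_\delta(\xi)|+|\{u\le0\}\cap B_\delta(\xi)|<\delta^2 .$$
To leave $\mathcal N$, the droplet has to move off $J$, or the positive phase has to change on an area comparable to that of the droplet. We call the exit time $\tau$ from $\mathcal N$ the \emph{lifetime} of the droplet.

For $\beta\in(0,1)$, the tube $\mathcal T_\beta\subset\mathcal N$ consists of those $u$ for which, for some $\xi\in J$,
$$u>\beta\ \text{ in }\overline B_{0.9\delta}(\xi),\qquad u<-\beta\ \text{ outside }B_{1.1\delta}(\xi).$$
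Its exit time is $\tau_\beta$. The case of interest is that of small $\beta$.

\subsection{Main results}
Two costs compete:
\begin{equation}\label{costs}
V:=\frac{16}{27\pi q}\,\frac{\ell^2}{\delta}\,\Delta K,\qquad\qquad V_\beta:=2F(\beta)=\tfrac12(1-\beta^2)^2 .
\end{equation}
The first is the cost of sliding to the end of $J$. The second is the cost of bringing a pure phase to within $\beta$ of the unstable state $0$.

\begin{theorem}[Lifetime]\label{thmA}
For every $\gamma>0$ there exist $\vartheta,\ell_0>0$ and a positive function $\eps_0$ with the following property. If $\delta\le\ell\le\ell_0$ and $\eps\le\eps_0(\delta)$, then uniformly for $u_0\in\CS(\vartheta,\vartheta)$
$$\lim_{\eta\to0}\mathbb P\Big(\Big|\frac{\eta\log\tau}{\min\{V,1/2\}}-1\Big|\le\gamma\Big)=1 .$$
\end{theorem}

\begin{theorem}[Direction of exit]\label{thmB}
For every $\beta\in(0,1)$ and $\gamma\in(0,\frac1{10})$ there exist $\vartheta,\ell_0,\eps_0$ such that, for parameters and data as in Theorem \ref{thmA}, the following holds with probability tending to one as $\eta\to0$.
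\begin{enumerate}
\item[(i)] We have $|\eta\log\tau_\beta/\min\{V,V_\beta\}-1|\le\gamma$. For every $t\le\tau_\beta$ there is $\xi(t)\in\partial\Omega$ such that $u(t)>0$ in $B_{(1-\gamma)\delta}(\xi(t))$ and $u(t)<0$ outside $B_{(1+\gamma)\delta}(\xi(t))$.
\item[(ii)] {\rm(Sliding.)} If $V\le(1-\gamma)V_\beta$, then $|u(t)|>\beta$ on these two sets for all $t\le\tau_\beta$. The point $\xi(\tau_\beta)$ is within distance $\delta$ of an endpoint of $J$ at which $K=K(p)-\Delta K$.
\item[(iii)] {\rm(Exit through the bulk.)} If $V\ge(1+\gamma)V_\beta$, then for all $t\le\tau_\beta$
$$\xi(t)\in J,\qquad K(p)-K(\xi(t))\le\Big(\frac{V_\beta}V+\frac\gamma4\Big)\Delta K<\Delta K .$$
The exit occurs because $|u(\tau_\beta,x)|\le\beta$ at a point $x$ with $\big||x-\xi(\tau_\beta)|-\delta\big|\ge\delta/10$.
\end{enumerate}
\end{theorem}

Since $\beta$ may be arbitrarily small, the mechanism changes at $V=1/2$, that is, at
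$$\ell_c=\Big(\frac{27\pi q\,\delta}{32\,\Delta K}\Big)^{1/2}.$$
For $\ell<\ell_c$ the conjecture of \cite{ABBK} holds, with a sharp Arrhenius law. This covers noise fixed on the scale of the droplet. For $\ell>\ell_c$ the conjecture fails, and the lifetime is exponentially shorter than the time needed to slide. This covers noise independent of $\delta$, when $\ell\le\ell_0$ and $\delta$ is small. In neither case does the droplet detach from the boundary before it exits.

As usual in exit problems, $\eta\to0$ is the first limit taken. The function $\eps_0$ comes from a compactness argument and is not explicit. We do not treat $\ell<\delta$, and we do not describe the path between the times $\tau_\beta$ and $\tau$.

In Section \ref{sec2} we replace the noise by a control. We remove the control from the bulk by an exact change of unknown, and derive the motion of the droplet as long as it keeps its shape. In Section \ref{sec3} we prove that it does keep its shape, for all controls of action less than $1/2$. Section \ref{sec4} contains the probabilistic argument. The independent Section \ref{sec5} collects the time-independent estimates.

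Several tools are adapted from earlier work. The change of unknown is in the spirit of the Lassoued-Mironescu splitting \cite{LM}. The stress tensor is used as in the study of Ginzburg-Landau vortices \cite{JS}. The barriers are of the type introduced in \cite{FM,Ch92}, and the decomposition into cycles is that of Freidlin and Wentzell \cite{FW}. We do not use the asymptotic expansions or the spectral gap of \cite{ACF}.

\section{Controlled dynamics}\label{sec2}

\subsection{The controlled equation}
We rescale time by the factor $\eps^2$, which does not affect the theorems. The control problem associated with \eqref{spde} is then
\begin{equation}\label{ctrl}
\partial_tu=\Delta u-\eps^{-2}\big(f(u)-\lambda(t)\big)+\eps^{-1}h,\qquad h=\mathcal Rk,\qquad\lambda=\langle f(u)\rangle-\eps\langle h\rangle,
\end{equation}
with Neumann conditions. The \emph{action} of the control $k$ is $a:=\frac12\int\|k\|^2dt$. By (N1),
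\begin{equation}\label{hb}
\|h\|_\infty\le\|k\|,\qquad\|\nabla h\|_\infty\le C\ell^{-1}\|k\|,\qquad\|h\|_{L^2}\le C\ell\|k\| .
\end{equation}

We fix $a_*<1/2$ and $M,T>0$. In Sections \ref{sec2} and \ref{sec3} we consider a sequence of problems \eqref{ctrl} on $[0,T/\delta]$ with $\delta\le\ell\to0$ and
\begin{equation}\label{standing}
\|u_0\|_\infty\le1+\eps^{2/3},\qquad E(u_0)\le4\delta,\qquad a\le\min\{a_*,M\ell^2/\delta\}.
\end{equation}
The index is suppressed, and all statements concern sufficiently late terms of the sequence. Constants may depend on $\Omega,\rho,a_*,M,T$. We write $o_\eps(1)$ for a quantity which tends to zero as $\eps\to0$ with $\delta$ fixed, uniformly in the other data. We choose $\eps_0(\delta)$ so small that these quantities are at most $\delta^{10}$.

For $v\in H^2(\Omega)$ with $|v|\le1$ and $\partial_nv=0$, let $e$ be the energy density of $v$, and put
\begin{gather*}
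G(v):=\tfrac14(2+3v-v^3),\qquad H:=\frac1{c_0}\Big(-\eps\Delta v+\frac1\eps f(v)\Big),\qquad\ST:=eI-\frac\eps{c_0}\nabla v\otimes\nabla v,\\
\zeta:=\frac\eps{c_0}|\nabla v|^2-e,\qquad\CW_\Lambda:=\frac{c_0}\eps\int_\Omega(H-\Lambda G'(v))^2dx,\qquad\CW:=\CW_0 .
\end{gather*}
Thus $G(v)$ is a smooth indicator function of the positive phase, $\ST$ is the stress tensor, and $\zeta$ is the discrepancy. We have
$$|\nabla G(v)|\le e,\qquad G'(v)^2\le C\eps e,\qquad\operatorname{tr}\ST=e-\zeta=\frac{2F(v)}{c_0\eps},\qquad\dv\ST=H\nabla v .$$
For every $\Lambda\in\R$ and every vector field $X$ tangent to $\partial\Omega$ it follows that
\begin{equation}\label{stress}
\int\ST:DX=\Lambda\int G(v)\dv X-\int(H-\Lambda G'(v))X\cdot\nabla v .
\end{equation}
The last integral is at most $(2\CW_\Lambda\int|X|^2e)^{1/2}$ in absolute value.

Near $\partial\Omega$ we use the arc-length $s$ and the distance $r$ to the boundary, in which the metric is $(1-rK)^2ds^2+dr^2$. The dilation field $X_\xi:=(s-\xi)\partial_s+r\partial_r$ is tangent to $\partial\Omega$, and $DX_\xi=I+O(|x-\xi|)$. To \emph{rescale about} $\xi$ means to use the variable $(x-\xi)/\delta$, rotated so that the inner normal is $e_2$, and to divide the measures $e\,dx$ and $\ST\,dx$ by $\delta$.

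\subsection{The exact equation for the phase field}
A control with action of order one can displace the phases by an amount of order one, and thereby raise $E(u)$ to order $\ell^2/\eps$. We remove this displacement exactly.

Let $z_\pm$ solve \eqref{ctrl} with the same functions $\lambda$ and $h$ as $u$, and with the constant initial data $\pm(1+\eps^{2/3})$. By comparison $z_-\le u\le z_+$ and $z_-<z_+$. We define $v$ by
$$u=m+\sigma v,\qquad m:=\tfrac12(z_++z_-),\qquad\sigma:=\tfrac12(z_+-z_-).$$
Then $|v|\le1$ and $\partial_nv=0$. The difference between $f(u)$ and the linear interpolation of $f$ between $z_-$ and $z_+$ is $(u-z_+)(u-z_-)(u+2m)$. Hence
\begin{equation}\label{exact}
\partial_tv=\Delta v+2\nabla\log\sigma\cdot\nabla v+\eps^{-2}(1-v^2)(\sigma^2v+3m\sigma).
\end{equation}
Put $y:=z_-+1$, so that $m=y+\sigma-1$, and define
$$\hat k(t):=\frac2{\eps^2}\int_0^te^{-2(t-t')/\eps^2}k(t')\,dt',\qquad w_0:=\frac{3\sqrt2}\eps\langle y\rangle,\qquad w_1:=\frac3{\sqrt2}\Pi\mathcal R\hat k .$$
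Note that $\int\|\hat k\|^2dt\le2a$. With $w:=w_0+w_1$, equation \eqref{exact} reads
\begin{equation}\label{veq}
\partial_tv=\Delta v-\frac{f(v)}{\eps^2}+\frac{w}{\sqrt2\eps}(1-v^2)+R,\qquad\text{or}\qquad H=wG'(v)+\frac\eps{c_0}(R-\partial_tv).
\end{equation}
Here $R=\eps^{-1}R_1(1-v^2)+R_2\cdot\nabla v$. As long as $z_\pm$ are bounded and $\sigma$ is bounded below,
\begin{equation}\label{rho}
|R_1|+|R_2|\le\varrho(t):=\frac C\eps\Big(\|\sigma-1\|_\infty+\eps\|\nabla\sigma\|_\infty+\Big\|\Pi y-\frac{\eps w_1}{3\sqrt2}\Big\|_\infty\Big).
\end{equation}
From now on $e,E,G,H$ and $\ST$ refer to $v$. Let $A_0:=\pi\delta^2/2$, $A:=\int G$, and
\begin{gather*}
\CF:=E+\frac{3\sqrt2}{\eps|\Omega|}(A-A_0)^2,\qquad D:=\frac\eps{c_0}\int(\partial_tv)^2,\qquad P:=D+\delta\big(\|w_1\|_\infty^2+\varrho^2\big),\\
Y:=\|z_+-1\|_\infty+\|z_-+1\|_\infty .
\end{gather*}

\begin{lemma}\label{lemE}
Let $\beta\in(0,1)$ satisfy $2F(\beta)>a_*$. Then on $[0,T/\delta]$ we have $\beta<\pm z_\pm<2$, $\varrho+\|w\|_\infty\le C/\eps$, and
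\begin{equation}\label{energy}
\CF\le C\delta,\qquad\dot\CF\le C(\delta^3+P),\qquad\int_0^{T/\delta}\big(P+|\dot\CF|\big)\,dt\le C\delta .
\end{equation}
In particular $A=A_0+o_\eps(1)$, and $\CW_{w_0}\le CP$ by \eqref{veq}.
\end{lemma}

\begin{proof}
We have $u+1=y+\sigma(1+v)$ and $2G=1+v+\frac12v(1-v^2)$. So the constraint \eqref{mass} becomes
\begin{equation}\label{ybar}
|\Omega|\langle y\rangle=2(A_0-A)+\frac12\int v(1-v^2)-\int(\sigma-1)(1+v).
\end{equation}
Since $\int(1-v^2)\le C\sqrt{\eps E}$, this gives $\CF(0)\le C\delta$. We work on the maximal interval on which $\CF\le\delta^{3/4}$ and $\beta\le\pm z_\pm\le2$, and improve these bounds. There $\int(1+v)\le C\delta^2$, and therefore
\begin{equation}\label{ybar2}
|\langle y\rangle|\le C\sqrt{\eps\CF}+C\delta^2Y .
\end{equation}

\emph{Step 1: the pure phases.} With $\bar z:=\langle z_-\rangle=-1+O(\delta^2)$,
$$\partial_t\Pi y=\Delta\Pi y-\eps^{-2}\Pi(\mathsf c\,\Pi y)+\eps^{-1}\Pi h,\qquad\mathsf c:=z_-^2+z_-\bar z+\bar z^2-1\in[\beta/2,C].$$
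For a small $c>0$ put
$$N(t):=\eps^{-2}\int_0^te^{-c(t-t')/\eps^2}\|k\|\,dt'+\eps^{-1/3}e^{-ct/\eps^2}.$$
Then $\eps N\le C$ and $\int N^2dt\le C$. We apply first the $L^2$ estimate and then the maximum principle, using $|\langle\mathsf c\,\Pi y\rangle|\le C\|\Pi y\|_{L^2}$ and \eqref{hb}. This gives
\begin{equation}\label{Piy}
\|\Pi y\|_{L^2}\le C\ell\eps N,\qquad\|\Pi y\|_\infty\le C\eps N .
\end{equation}

Let $\CG$ denote convolution in time with a kernel $C\eps^{-2}(1+\eps t^{-1/2})e^{-ct/\eps^2}$, $t>0$. It is bounded on every $L^p$ space, uniformly in $\eps$. Writing $f(z_+)=z_+(z_++1)\,(2(\sigma-1)+y)$, we get
$$(\partial_t-\Delta)(\sigma-1)=-\eps^{-2}z_+(z_++1)(\sigma-1)+\eps^{-2}O(|y|).$$
The maximum principle now yields
\begin{equation}\label{Yb}
Y\le(C+\CG)\big(\eps N+|\langle y\rangle|\big).
\end{equation}
We also have
\begin{gather*}
(\partial_t-\Delta+2\eps^{-2})(\sigma-1)=\eps^{-2}O(Y^2),\qquad
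(\partial_t-\Delta+2\eps^{-2})\Pi y=\eps^{-1}\Pi h+\eps^{-2}O(Y^2).
\end{gather*}
The Neumann heat semigroup satisfies $\|\nabla e^{t\Delta}\varphi\|_\infty\le C(1+t^{-1/2})\|\varphi\|_\infty$ and $\|e^{t\Delta}\varphi-\varphi\|_\infty\le C\sqrt t\|\nabla\varphi\|_\infty$. So Duhamel's formula gives
\begin{equation}\label{rhob}
\varrho\le\eps^{-1}\CG(Y^2)+C\eps\ell^{-1}N+C\eps^{-1/3}e^{-t/\eps^2}.
\end{equation}
The last two terms are $o_\eps(1)$ in $L^2(0,T/\delta)$. By \eqref{ybar2} and \eqref{Yb}, after absorbing the term $C\delta^2Y$,
$$\int Y^4dt\le C\eps^2\int(N^2+\CF^2)\,dt\le C\eps^2 .$$
Hence $\int\varrho^2dt\le C$. The bound $\varrho+\|w\|_\infty\le C/\eps$ follows from \eqref{rhob} and the definition of $w$.

\emph{Step 2: the energy.} Write $w_0=w_*+w_2$ with $w_*:=6\sqrt2(A_0-A)/(\eps|\Omega|)$, so that $\CF-E$ is a constant multiple of $\eps w_*^2$. By \eqref{ybar},
$$|w_2|\le C\eps^{-1}\int(1-v^2)+C\varrho .$$
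Let $\chi$ be a smooth nondecreasing odd function equal to $1$ on $[\frac12,1]$. Testing $H$ with $\chi(v)$ and using \eqref{veq}, we get
$$\eps^{-1}\int(1-v^2)\le CE+C\int|H|\le CE+C\sqrt{\eps D}+C\sqrt{\eps E}\,(\|w\|_\infty+\varrho).$$
Since $\eps w_*^2\le C\CF$, it follows that
\begin{equation}\label{w2}
|w_2|\le C\big(\CF+\sqrt{\eps D}+\|w_1\|_\infty+\varrho\big).
\end{equation}
Therefore
\begin{align*}
\dot\CF=\int(H-w_*G')\partial_tv&=-D+\int\Big((w_1+w_2)G'+\frac\eps{c_0}R\Big)\partial_tv\\
&\le-\tfrac14D+C\CF\big(\CF^2+\|w_1\|_\infty^2+\varrho^2\big).
\end{align*}
The last bracket has bounded integral, and Gronwall's inequality gives \eqref{energy}.

\emph{Step 3: the phases do not flip.} By \eqref{ybar2} and \eqref{Piy}, $|\langle f(u)\rangle|\le C\|u+1\|_{L^1}\le C\ell$. So $z_-\le Z$, where $Z(0)=-1$ and
$$\dot Z=-\eps^{-2}(f(Z)-C\ell)+\eps^{-1}(1+C\ell)\|k\| .$$
On any fixed compact set on which $f>0$, Young's inequality gives $\frac d{dt}F(Z)\le(\frac14+o(1))\|k\|^2$. Hence $2F(Z)\le a_*+o(1)$ while $Z\in[-1,0]$, and $Z$ stays strictly below $-\beta$. The same argument, started just above $1$, gives $z_+<2$. The other two bounds follow by symmetry.
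\end{proof}

The next lemma identifies $w_0$ as the pressure in the droplet.

\begin{lemma}\label{lemP}
Suppose that $g(v(t),\xi)\le\frac1{10}$ on $[0,t^*]$, for some $\xi=\xi(t)$, and let $E_{\rm out}:=\int_{\Omega\setminus B_{2\delta}(\xi)}e$. Then on $[0,t^*]$
\begin{gather}
|\pi\delta^2w_0-\CF|+|E-\CF|\le C\delta^2+C\delta\sqrt{\delta P},\label{poho}\\
\int Y^2dt\le C\eps^2\delta^{-3},\qquad\int(\varrho+E_{\rm out})\,dt=o_\eps(1).\label{small}
\end{gather}
At times when $P\le1/\delta$, the quantities $\CF-E$ and $\int|\zeta|$ are $o_\eps(1)$.
\end{lemma}

\begin{proof}
Outside $B_{2\delta}(\xi)$ we have $G\le CF(v)$, so the integral of $G$ there is $o_\eps(1)$. Lemma \ref{lemC} gives
$$E_{\rm out}\le C\eps^2(\delta^{-1}+\CW),\qquad\text{where}\quad\CW\le C(P+\delta w_0^2).$$
We use \eqref{stress} with $\Lambda=w_0$ and with $X_\xi$ cut off between the radii $2\delta$ and $3\delta$:
$$\pi\delta^2w_0(1+O(\delta))=E+O\Big(\delta^2+\delta\sqrt{\delta P}+E_{\rm out}+\int|\zeta|\Big).$$
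In particular $|w_0|\le C\delta^{-1}(1+\sqrt{\delta P})$. If $P>1/\delta$, this proves \eqref{poho}.

If $P\le1/\delta$, then $\CW+|w_*|\le C/\delta$ by \eqref{w2}. So $E_{\rm out}$ and $\CF-E$ are $o_\eps(1)$, and so is $\int|\zeta|$ by Lemma \ref{lemQ}. Again \eqref{poho} follows.

Finally $\int w_0^2dt\le C\delta^{-3}$, and \eqref{Yb} and \eqref{rhob} give \eqref{small}.
\end{proof}

\subsection{The approximate o.d.e. for the droplet's motion}
Let $\psi$ be a smooth radial cut-off, equal to $1$ on the disc of radius $3$ and to $0$ outside the disc of radius $4$. Put
$$\psi_\xi:=\psi\big((s-\xi)/\delta,\,r/\delta\big),\qquad\phi_\xi:=(s-\xi)\psi_\xi .$$
Suppose that $g(v,\xi')\le\theta_1$, where $\theta_1$ is a small absolute constant. For $|\xi-\xi'|\le\delta/2$ the function $\xi\mapsto\int\phi_\xi G$ has derivative $-A_0+o_\eps(1)$. So it has exactly one zero there. We call this zero $\xi(t)$ the \emph{center} of the droplet. It satisfies $g(v,\xi(t))\le Cg(v)+o(1)\le\frac1{10}$.

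In this subsection we make two assumptions, both proved in Theorem \ref{thmS}.
\begin{enumerate}
\item[(H1)] $g(v(t))\le\theta_1$ for all $t\le T/\delta$.
\item[(H2)] There is a set $\mathcal I\subset[0,T/\delta]$, whose complement has measure $O(\delta)$, on which $P\le1$ and the droplet becomes round. By this we mean that, uniformly for $t\in\mathcal I$,
$$g(v,\xi(t))\to0,\qquad\delta w_0\to1,\qquad\CF/\delta\to\pi,$$
and $\ST\,dx$, rescaled about $\xi(t)$, converges to $\mathbf s\otimes\mathbf s\,\mathcal H^1$ on the unit half circle with unit tangent $\mathbf s$.
\end{enumerate}

Let $b(t)$ be the average of the derivative of $\frac3{\sqrt2}\mathcal R\hat k$ in the direction tangent to $\partial\Omega$ at $\xi(t)$. The average is taken over the exact half disc of radius $\delta$ on the inner side of the tangent line. By (N3), $b=\frac3{\sqrt2}(k_{\xi(t)},\hat k(t))$ for a kernel $k_\xi$ with $\|k_\xi\|^2=q/\ell^2$. With $c_1:=4/(3\pi)$ and $V$ from \eqref{costs}, we obtain
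\begin{equation}\label{bb}
\delta\int b^2dt\le\frac{9q\delta}{\ell^2}\,a=4c_1\Delta K\,\frac aV .
\end{equation}

\begin{theorem}\label{thmM}
Under {\rm(H1)} and {\rm(H2)} we have $\int\dot\xi^2dt\le C$ and
$$\sup_{t\le T/\delta}\Big|\xi(t)-\xi(0)-\delta\int_0^t\big(c_1K'(\xi)+b\big)\,dt'\Big|\longrightarrow0 .$$
\end{theorem}

\begin{proof}
We call a function of time negligible if its norm in $L^1(0,T/\delta)$ is $o(\delta)$. Write $\phi=\phi_{\xi(t)}$, so that $|\phi|\le C\delta$. Differentiating $\int\phi G=0$ gives
$$\int\phi\,G'\partial_tv=\dot\xi\int G\,\partial_s\phi=\dot\xi\,(A_0+o_\eps(1)).$$
Hence $|\dot\xi|\le C\sqrt{D/\delta}$, which proves the first claim. Next,
$$\frac d{dt}\int\phi e=-\dot\xi\int e\,\partial_s\phi+\int\phi H\partial_tv-\frac\eps{c_0}\int\partial_tv\,\nabla\phi\cdot\nabla v .$$
In the middle term we replace $H$ by $w_0G'$, with an error $O(\delta P)$. This yields
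\begin{equation}\label{kin}
\frac\eps{c_0}\int\partial_tv\,\nabla\phi\cdot\nabla v=-\dot\xi\int(e-w_0G)\partial_s\phi-\frac d{dt}\int\phi e+O(\delta P).
\end{equation}
By \eqref{poho},
$$\int(e-w_0G)\partial_s\phi=\tfrac12\CF+O\big(\delta^2+\delta\sqrt{\delta P}+E_{\rm out}\big)+o_\eps(1)|w_0| .$$
After multiplication by $\dot\xi$, these errors have $L^1$ norm $O(\delta^{3/2})$. This follows from the Cauchy-Schwarz inequality, \eqref{energy} and \eqref{small}.

Now let $X:=\psi_{\xi(t)}\partial_s$, which is tangent to $\partial\Omega$. By \eqref{stress} and \eqref{veq},
\begin{equation}\label{force}
\int\ST:DX=\int G\dv(wX)+\frac\eps{c_0}\int\partial_tv\,X\cdot\nabla v+O(\varrho E).
\end{equation}
We have $|X-\nabla\phi|\le C\delta$ in $B:=B_{2\delta}(\xi(t))$ and $|X-\nabla\phi|\le C$ elsewhere. So replacing $X$ by $\nabla\phi$ in the last integral costs $C\sqrt D(\delta^{3/2}+\sqrt{E_{\rm out}})$, which is negligible. So is $\varrho E$, by \eqref{small}.

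In $B$ the symmetric part of $DX$ is $-\frac{rK'}{1-rK}\,\mathbf t\otimes\mathbf t$, where $\mathbf t$ is the unit vector along $\partial_s$. The contributions to \eqref{force} from outside $B$ are negligible. Combining \eqref{kin} and \eqref{force}, we obtain, up to negligible terms,
\begin{equation}\label{balance}
\frac\CF2\,\dot\xi+\frac d{dt}\int\phi e=\Phi:=\int_B\frac{rK'}{1-rK}\big(\mathbf t\cdot\ST\mathbf t-wG\big)+\int_BG\,\partial_sw_1 .
\end{equation}

On the unit half circle $\int x_2\,(\mathbf s\cdot e_1)^2d\mathcal H^1=\frac43$, and on the unit half disc $\int x_2\,dx=\frac23$. So for $t\in\mathcal I$, by (H2),
$$\Phi=\tfrac23\delta^2K'(\xi)+A_0b+o(\delta^2)\big(1+\|\nabla w_1\|_\infty\big).$$
At all times $|\Phi|\le C\delta^2(1+\sqrt{\delta P}+\|\nabla w_1\|_\infty)$. By \eqref{hb} and \eqref{standing}, $\int\|\nabla w_1\|_\infty^2dt\le C/\delta$. Moreover $\CF\ge\int|\nabla G|\ge c\delta$, and $\CF=(\pi+o(1))\delta$ on $\mathcal I$. Consequently
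$$\int_0^{T/\delta}\Big|\frac{2\Phi}\CF-\delta\big(c_1K'(\xi)+b\big)\Big|\,dt\longrightarrow0 .$$
It remains to divide \eqref{balance} by $\CF/2$ and integrate. We have $|\int\phi e|\le C\delta^2$, and $1/\CF$ has total variation at most $C/\delta$. So after an integration by parts the second term on the left contributes $O(\delta)$.
\end{proof}

\subsection{Interpretation of the result}

\begin{remark}[The unforced droplet]
For $k=0$ we obtain $\dot\xi\approx\frac4{3\pi}\delta K'(\xi)$. The coefficient is the one found in \cite{ACF}.
\end{remark}

\begin{remark}[The critical length]
A force which is constant over the droplet is cancelled by the mass constraint. Only its gradient moves the droplet, and a gradient is expensive when $\ell$ is large. Sliding requires a gradient of order one for a time of order $1/\delta$, at a cost of order $\ell^2/\delta$. Flipping a phase requires one short impulse, whose cost does not depend on $\ell$ or $\delta$. An equation for the center alone cannot see this second possibility.
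\end{remark}

\section{Stability}\label{sec3}

In Lemma \ref{lemE} the energy may grow by a bounded factor, so that lemma does not determine the shape of the droplet. We use the comparison principle instead. A barrier controls the solution only for a time of order $\delta^2$. We therefore restart it repeatedly, at times when the dissipation is small and Lemma \ref{lemS} shows that the interface is a single curve.

\subsection{Comparison with area preserving flow}
We consider closed curves in $\R^2$ which are symmetric about the axis $\{x_2=0\}$ and enclose the area $\pi$. Their curvature is $\kappa$, with mean value $\bar\kappa\le1$. The area preserving flow has outward velocity $\bar\kappa-\kappa$. Its smooth solutions exist as long as $\kappa$ is bounded, \cite{Ga}. The stability of circles is known, \cite{ES}, and we need the following quantitative form of it.

\begin{lemma}\label{lemF}
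Let $\Gamma_0$ be such a curve, embedded, of class $W^{2,2}$ and of length at most $7$. Assume $\int(\kappa-\bar\kappa)^2\le\iota$ with $\iota>0$ small. For every $L>0$ and all small $\alpha>0$ there is a smooth symmetric solution $\Gamma(t)$, $0\le t\le L$, of the flow, enclosing the area $\pi$, with the following properties.

The curve $\Gamma(0)$ is within distance $\alpha$ of $\Gamma_0$. Each $\Gamma(t)$ is within $C\sqrt\iota$, in $C^1$, of a unit circle centered on the axis, where $C$ is absolute. Finally,
$$\int_0^L\|\kappa\|_\infty^2dt\le C(1+L),\qquad\|\kappa\|_\infty\le C_L\alpha^{-1/3}.$$
\end{lemma}

\begin{proof}
Put $\kappa_0:=\kappa-\bar\kappa$. If $\int\kappa_0^2\le C\iota$, then the tangent angle is within $C\sqrt\iota$ of a linear function of arc-length. So the curve is a polar graph which is $C\sqrt\iota$-close to a unit circle in $C^1$, and its length is at most $2\pi+C\iota$.

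Mollify the polar graph of $\Gamma_0$ at a scale $c\,\alpha^{2/3}$ and restore the area by a dilation. The resulting curve $\Gamma(0)$ is within $\alpha$ of $\Gamma_0$, and satisfies $\|\kappa\|_\infty\le C\alpha^{-1/3}$ and $\int\kappa_0^2\le2\iota$.

Along the flow the length decreases at the rate $\int\kappa_0^2$, so $\iint\kappa_0^2\le C\iota$. Since $\partial_t\kappa=\kappa_{ss}+\kappa^2\kappa_0$ and $\|\kappa_0\|_\infty^2\le C\int\kappa_s^2$,
$$\frac d{dt}\int\kappa_0^2\le-2\int\kappa_s^2+C\int(\kappa_0^2+\kappa_0^4)\le-\int\kappa_s^2+C\int\kappa_0^2$$
as long as $\int\kappa_0^2$ is small. Hence $\sup_t\int\kappa_0^2+\iint\kappa_s^2\le C\iota$, which gives the integral bound. The maximum principle gives $\frac d{dt}\|\kappa\|_\infty\le2\|\kappa\|_\infty^3$, and the pointwise bound follows from Gronwall's inequality.
\end{proof}

Let $t^*$ be the first time at which $g(v)=\frac1{10}$, or $T/\delta$ if there is none. Fix $t_0\le t^*$ and $\xi_0\in\partial\Omega$. In the next lemma we rescale about $\xi_0$ and use $(t-t_0)/\delta^2$ as time, keeping the letters $x$ and $t$. Then \eqref{veq} holds with $\eps':=\eps/\delta$, $w':=\delta w$ and $\varrho':=\delta\varrho$. On $[0,L]$, up to the time corresponding to $t^*$, Lemmas \ref{lemE} and \ref{lemP} give
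\begin{equation}\label{block}
\int\big(\|w'\|_\infty^2+\varrho'^2\big)\,dt\le C_L,\qquad\int\big(\varrho'+\osc w'\big)\,dt\to0 .
\end{equation}
The oscillation is taken over any fixed bounded set. Its integral is at most $C_L\sqrt a\,\delta/\ell\le C_L\sqrt\delta$, by \eqref{standing}.

\begin{lemma}\label{lemB}
Let $\Gamma(t)$, $0\le t\le L$, be a fixed smooth embedded solution as above, and let $d$ be its signed distance, positive inside. Assume that $d$ is smooth on $\{|d|\le r_0\}$, where $r_0\|\kappa\|_\infty\le\frac12$. Put $\mathsf K:=\exp(4\int_0^L\|\kappa\|_\infty^2dt)$.

There is a constant $C_L$, independent of $\Gamma$, with the following property. Suppose that $0<\alpha\le\min\{r_0/(5\mathsf K),\,1/(10C_L)\}$ and that $\pm v\ge1-\alpha$ on $\{\pm d\ge\alpha\}$ at time $0$. Then on $[0,L]$, up to the time corresponding to $t^*$,
$$\pm v\ge1-C_L\alpha\ \text{ on }\{\pm d\ge4\mathsf K\alpha\},\qquad|\varsigma(t)|\le2\mathsf K\alpha,$$
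where $\varsigma(t):=\int_0^t\big(w'(0,t')-\bar\kappa\big)\,dt'$.
\end{lemma}

\begin{proof}
We first tilt the curve, to meet the boundary condition. For small $\omega>0$ let $d_{\pm\omega}$ be the signed distance to the curve $\{d=\pm\omega x_2\}$. Then $d_{\pm\omega}=d\mp\omega\mathsf p_2+O(\omega^2)$, together with derivatives, where $\mathsf p=x-d\nabla d$ is the nearest point on $\Gamma$. On the axis, by symmetry, $\partial_2d=0$ and $\partial_2\mathsf p_2=(1-\kappa d)^{-1}\ge\frac23$. The rescaled boundary converges to the axis, so for $|d|\le0.9r_0$ we have on it
$$\partial_nd_{-\omega}\le0\le\partial_nd_\omega .$$
Also $|\partial_td_{\pm\omega}-\Delta d_{\pm\omega}-\bar\kappa|\le2\|\kappa\|_\infty^2|d|+C_\Gamma\omega$.

Let $U(z):=\tanh(z/\sqrt2)$, so that $U''=f(U)$ and $f'(U)=2-3\sqrt2\,U'$. Define $\nu$ and $\Theta$ by
\begin{align*}
\dot\nu&=\big(-\eps'^{-2}+C(\|w'\|_\infty^2+\varrho'^2)\big)\nu+\eps'^{-1/2},&\nu(0)&=\alpha,\\
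\dot\Theta&=2\|\kappa\|_\infty^2(|\varsigma|+\Theta)+C_\Gamma\omega+\osc w'+C\varrho'+C\nu/\eps',&\Theta(0)&=\alpha+C_\Gamma\omega .
\end{align*}
By \eqref{block}, $\nu\le C_L(\alpha e^{-t/\eps'^2}+\eps'^{3/2})$. Hence $\nu\le\frac16$ and $\int\nu/\eps'\,dt\to0$. Put
$$\underline v:=U(\Psi/\eps')-\nu,\qquad\Psi:=d_{-\omega}+\varsigma-\Theta .$$
Here we modify $U(\Psi/\eps')$ monotonically for $|\Psi|\ge\omega/2$, so that it equals $\pm1$ for $\pm\Psi\ge\omega$. This changes the computation below by $O(e^{-c\omega/\eps'})$, since all coefficients are bounded by powers of $1/\eps'$. The function $\underline v$ is well defined as long as $|\varsigma|+\Theta\le4\mathsf K\alpha$.

We insert $\underline v$ into \eqref{veq}, regarding $R_1$ and $R_2$ as given coefficients. Using $|\nabla\Psi|=1$ and Young's inequality, the left side minus the right side is at most
$$\frac{U'}{\eps'}\Big(\partial_t\Psi-\Delta\Psi-w'+C\varrho'+\frac{C\nu}{\eps'}\Big)-\dot\nu-\frac{5\nu}{4\eps'^2}+C\big(\|w'\|_\infty^2+\varrho'^2\big)\nu .$$
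By the choice of $\Theta$ the first bracket is at most $2\|\kappa\|_\infty^2|\Psi|$, so the first term is at most $C_\Gamma$. The remaining terms add up to at most $-\eps'^{-1/2}$. Hence $\underline v$ is a subsolution. It satisfies $\partial_n\underline v\le0$, and $\underline v\le v$ at time $0$. So $\underline v\le v$. In the same way $v\le U((d_\omega+\varsigma+\Theta)/\eps')+\nu$, with the same modification.

It follows that, within the rescaled domain,
$$\{d+\varsigma\ge\Theta+C_\Gamma\omega\}\subset\{v>0\}\subset\{d+\varsigma\ge-\Theta-C_\Gamma\omega\}.$$
Both $\{v>0\}$ and $\{d>0\}$ have area $\pi/2+o(1)$ there, the first by Lemma \ref{lemE}. Therefore $|\varsigma|\le\Theta+C_\Gamma\omega+o(1)$. Inserting this into the equation for $\Theta$ and using \eqref{block}, we get
$$\Theta\le\mathsf K\big(\alpha+C_{\Gamma,L}\,\omega+o(1)\big).$$
For $\omega$ small enough this keeps $|\varsigma|+\Theta$ below $3\mathsf K\alpha$, and proves the lemma.
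\end{proof}

\subsection{Long-time stability}

\begin{theorem}\label{thmS}
For every $\theta>0$ there is $\vartheta>0$ such that, if $g(u_0)\le\vartheta$, then $g(v(t))\le\theta$ for all $t\le T/\delta$, and {\rm(H2)} holds.
\end{theorem}

\begin{proof}
We extend $k$ by zero and use the previous lemmas with $T+1$ in place of $T$. Let $\theta_0$ be the constant of Lemma \ref{lemS}, and let $\iota>0$ be small. A \emph{block} is a time interval of length $\delta^2$. By \eqref{energy} there is an integer $L=L(\iota)$ such that, among any $L-1$ consecutive blocks, one satisfies $\int P\,dt\le\iota^2\delta$.

Call a time \emph{regular} if
$$g(v)\le\theta_0,\qquad E\le(1+\theta_0/2)\pi\delta,\qquad\delta P\le\iota .$$
We claim the following for $\vartheta$ small. If $t_0\le\min\{t^*,T/\delta\}$ is regular or equal to $0$, then $g(v)\le C\sqrt\iota$ on $[t_0,t_0+L\delta^2]$, and there is a regular time in $[t_0+\delta^2,t_0+L\delta^2]$. Here $C$ does not depend on $\iota$. It suffices to prove the claim along a subsequence of any given sequence of times $t_0$.

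If $t_0$ is regular, then Lemmas \ref{lemE} and \ref{lemP} show that Lemma \ref{lemS} applies with $\Lambda=w_0$. It gives a curve $\Gamma_0$ with $\int(\kappa-\bar\kappa)^2\le C\iota$. We take the flow of Lemma \ref{lemF}. For this flow $\mathsf K\le C_L$, and we may take $r_0\ge c_L\alpha^{1/3}$. So Lemma \ref{lemB} applies, with $2\alpha$ in place of $\alpha$, for all small $\alpha$. If $t_0=0$, we apply Lemma \ref{lemB} to the stationary unit circle with $\alpha=3\vartheta$.

In both cases we can make $(C_L+\mathsf K)\alpha$ much smaller than $\iota$. Then $g(v)\le C\sqrt\iota$ on $[t_0,t_0+L\delta^2]$, and in particular $t^*$ is not reached. Moreover, since $\bar\kappa\le1$, the average of $\delta w(\xi_0,\cdot)$ over each block in this interval is at most $1+\iota$.

Choose a block in $[t_0+\delta^2,t_0+L\delta^2]$ with $\int P\,dt\le\iota^2\delta$. On it the averages of $\delta\|w_1\|_\infty$ and $\sqrt{\delta P}$ are at most $\iota$. By \eqref{poho}, the average of $E$ is at most $(1+C\iota)\pi\delta$. Also $\delta P\le\iota$ on all but a fraction $\iota$ of the block. So the block contains a regular time, and the claim is proved. Iterating the claim gives $g(v)\le C\sqrt\iota$ on $[0,T/\delta]$, which is at most $\min\{\theta,\theta_0,\theta_1\}$ for small $\iota$.

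Let $\mathcal I$ be the set of times $t\ge L\delta^2$ with
$$P(t)\le1,\qquad\int_{t-L\delta^2}^tP\,dt'\le\delta^2 .$$
By \eqref{energy} and Chebyshev's inequality, its complement has measure $O(\delta)$. For $t\in\mathcal I$ there is a regular time $t'\in[t-L\delta^2,t]$. By \eqref{energy} and Lemma \ref{lemP},
$$E(t)\le\CF(t)\le\CF(t')+C\delta^2\le(1+\theta_0)\pi\delta .$$
So Lemma \ref{lemS} applies along any sequence of times in $\mathcal I$, now with $\delta\CW_{w_0}\to0$. The limit is a unit circle. By the definition of the center it is centered at $\xi(t)$. This is (H2).
\end{proof}

\begin{corollary}\label{corR}
For $t\in\mathcal I$, outside a set of measure $o_\eps(1)$, we have
$$\|u\|_\infty\le1+\tfrac12\eps^{2/3},\qquad E(u)\le\tfrac72\delta,\qquad g(u,\xi(t))=o(1).$$
\end{corollary}

\begin{proof}
Duhamel's formula gives $\eps\|\nabla z_\pm\|_\infty\le\CG(Y+\eps\|k\|)$. By \eqref{small} and Chebyshev's inequality, $Y+\eps\|\nabla z_+\|_\infty+\eps\|\nabla z_-\|_\infty\le\frac12\eps^{2/3}$ outside a set of measure $o_\eps(1)$. At such times $|u-v|\le\frac12\eps^{2/3}$ and $|\nabla u-\sigma\nabla v|\le\eps^{-1/3}$. Hence $E(u)=E(v)+o_\eps(1)$, and (H2) gives the result.
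\end{proof}

\section{The exit problem}\label{sec4}

\subsection{The cost of nucleation}
In the next lemma we use the original time of \eqref{spde}. The controlled equation then has the forcing $\Pi\mathcal Rk$, and the action is still $\frac12\int\|k\|^2dt$. Since $f(x)-f(y)\ge\frac14(x-y)^3-(x-y)$ for $x\ge y$, the maximum principle gives
\begin{equation}\label{osc}
\tfrac d{dt}\osc u\le\osc u-\tfrac14(\osc u)^3+2\|k\| .
\end{equation}
So a solution driven by a bounded control remains bounded, uniformly in $\eps$.

\begin{lemma}\label{lemN}
Let $\beta\in[0,1)$, $\gamma>0$, $C_1\ge2$ and $x_0\in\Omega$. There are $\iota,c,T_0>0$ such that the following holds for small $\ell$ and $\eps/\ell$. There is a control of action at most $2F(\beta)+\gamma$ such that, whenever $-1-\iota\le u_0\le C_1$ and \eqref{mass} holds,
$$u(T_0)\ge-\beta+c\quad\text{in }B_{c\ell}(x_0).$$
\end{lemma}

\begin{proof}
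Let $Z(0)=-1$ and $\dot Z=-f(Z)+j(t)$ with $j:=2f(Z)_++\iota'$. Let $T_0$ be the time at which $Z=-\beta+\iota'$. For small $\iota'>0$,
$$\frac12\int_0^{T_0}j^2dt=\frac12\int_{-1}^{-\beta+\iota'}\frac{(2f_++\iota')^2}{|f|+\iota'}\,dZ\le2\int_{-1}^{-\beta+\iota'}(f_++\iota')\,dZ\le2F(\beta)+\gamma .$$
Take $k=j(t)\ell^{-1}\rho((\cdot-x_0)/\ell)$. Then $\|k\|=j$, and $h=j(t)(\rho*\rho)((x-x_0)/\ell)$ equals $j(t)$ at $x_0$.

By \eqref{mass}, $\|u_0+1\|_{L^1}\le C(\iota+\delta^2)$. Since $u$ is bounded,
$$\tfrac d{dt}\|u+1\|_{L^1}\le C\|u+1\|_{L^1}+C\ell^2 .$$
So $\lambda=\langle f(u)-h\rangle$ satisfies $|\lambda|\le C(\iota+\ell^2)$ on $[0,T_0]$.

The solution $u$ lies above the solution $z$ with the same $\lambda$ and $h$ and with initial value $-1-\iota$. By Duhamel's formula, $z$ differs by $O(\eps/\ell)$ from the solution of the ordinary differential equation $\dot z=-f(z)+\lambda+h(x,t)$. Therefore
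$$u(T_0,x)\ge Z(T_0)-C\big(\iota+\ell^2+\eps/\ell+|x-x_0|/\ell\big),$$
which proves the lemma.
\end{proof}

\subsection{The cost of sliding}
We return to the time of \eqref{ctrl}. Put $V_*:=\min\{V,V_\beta\}$.

\begin{lemma}\label{lemD}
Let $\beta\in(0,1)$ and let $\gamma'>0$ be small. There are $T,r_1,\vartheta,c,\ell_0>0$, with $\vartheta\le r_1$, and a function $\eps_0$ such that the following holds for $\delta\le\ell\le\ell_0$, $\eps\le\eps_0(\delta)$ and $u_0\in\CS(\vartheta,r_1)$.

For every control on $[0,T/\delta]$ with $a\le(1+4\gamma')V_*$, the center $\xi(t)$ is defined and continuous, and:
\begin{enumerate}
\item[(a)] $u\ge c$ in $B_{(1-\gamma')\delta}(\xi(t))$ and $u\le-c$ outside $B_{(1+\gamma')\delta}(\xi(t))$. If $a\le(1-\gamma')V_\beta$, then $c$ can be replaced by $\beta+c$.
\item[(b)] $K(p)-K(\xi(t))\le(a/V+\gamma')\Delta K$.
\item[(c)] Either $\operatorname{dist}(\xi(t),J)\ge c$ at some time, or at some time $t\ge1$
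$$\|u\|_\infty\le1+\tfrac12\eps^{2/3},\quad E(u)\le\tfrac72\delta,\quad g(u,\xi(t))\le\tfrac12\vartheta,\quad|\xi(t)-p|\le r_1 .$$
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] There is a control with $a\le(1+\gamma')V_*$ for which, at some time $t\le T/\delta$, the uniform distance from $u(t)$ to $\mathcal T_\beta$ is at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1+4\gamma')V_*\le(1+4\gamma')V_\beta<\frac12$ and $V\le C\ell^2/\delta$, so \eqref{standing} holds. We choose $r_1$ first, then $T$, then $\vartheta$. To find $\ell_0$ it is then enough to argue along sequences as in Section \ref{sec2}.

Statement (a) follows from Theorem \ref{thmS} and $u=z_-+\sigma(1+v)=z_+-\sigma(1-v)$, together with the bounds on $z_\pm$ in Lemma \ref{lemE}. For its second part we apply that lemma with $a_*=(1-\gamma')V_\beta$ and a number slightly larger than $\beta$.

We pass to the slow time $\delta t\in[0,T]$. By \eqref{bb} and Theorem \ref{thmM}, along a subsequence $\xi$ converges uniformly to a solution of
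$$\dot\xi=c_1K'(\xi)+b,\qquad\int b^2\le4c_1\Delta K\,\lim\frac aV .$$
For such a path
$$b^2\ge-4c_1\tfrac d{dt}K(\xi),\qquad b^2\ge c_1^2K'(\xi)^2-2c_1\tfrac d{dt}K(\xi).$$
The first inequality gives (b) if $r_1$ is small. The second bounds $\int_0^TK'(\xi)^2$ independently of $T$. On a neighborhood of $\overline J$, $K'$ vanishes only at $p$. So for $T$ large the path either leaves that neighborhood, or comes within $r_1/2$ of $p$ during $[1,T-1]$. In the second case it stays within $r_1$ of $p$ for a positive slow time, and Corollary \ref{corR} gives (c).

If $V\ge V_\beta$, then (d) follows from Lemma \ref{lemN}. Let $V<V_\beta$, and assume for definiteness that $K(p_+)\ge K(p_-)$. Put $b_*(\xi):=2c_1|K'(\xi)|+\iota$. We use the feedback control
$$k(t):=\frac{\sqrt2\,\ell^2}{3q}\,b_*(\xi_j)\,k_{\xi_j}\quad\text{for }j\eps^2\le t<(j+1)\eps^2,\qquad\xi_j:=\xi(j\eps^2),$$
and switch it off when its action reaches $(1+\gamma')V$. By (a), applied to the truncated controls, this recursion is well defined.

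By Theorem \ref{thmM}, $\xi$ is uniformly H\"older continuous. Hence $\hat k-k$ and $b-b_*(\xi)$ are $o_\eps(1)$ in $L^2$ until the control is switched off. So the limit path solves $\dot\xi=c_1K'(\xi)+b_*(\xi)$, and its speed is at least $\iota$. In the slow time, the action divided by $V$ converges to $(4c_1\Delta K)^{-1}\int b_*^2$. The path reaches $p_++\iota$ before the time $C/\iota$. Up to that moment
$$\int b_*^2\,dt\le\int\frac{b_*^2}{c_1|K'|+\iota}\,d\xi\le4\int\big(c_1|K'|+\iota\big)\,d\xi\le4c_1\Delta K+C(\iota+r_1).$$
For small $\iota$ and $r_1$ the control has therefore not been switched off. Now (a) gives (d).
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\gamma'\ll\gamma$, and fix $\ell,\delta,\eps$ as in Lemma \ref{lemD}. Write $\CS=\CS(\vartheta,r_1)$ and $\mathcal X:=H^1(\Omega)\cap C(\overline\Omega)$.

Let $\Xi$ be the stochastic convolution of $\eps^{-1}W$ with the Neumann heat semigroup. It is a Gaussian element of $C([0,T/\delta];\mathcal X)$. Its Cameron-Martin space consists of the convolutions $\Xi^k$ of the forcings $\eps^{-1}\Pi\mathcal Rk$. The solution is a Lipschitz function of $\sqrt\eta\,\Xi$ on bounded sets, uniformly for $u_0\in\CS$.

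We use two standard facts on Gaussian measures, \cite[Chapter 12]{DZ}. For $\iota,\gamma''>0$, $a_0>0$ and small $\eta$,
\begin{align}
\mathbb P\big(\|\sqrt\eta\,\Xi-\Xi^k\|\ge\iota\text{ for all }k\text{ of action}\le a_0\big)&\le e^{-(a_0-\gamma'')/\eta},\label{ld1}\\
\mathbb P\big(\|\sqrt\eta\,\Xi-\Xi^k\|<\iota\big)&\ge e^{-(a_0+\gamma'')/\eta}\quad\text{for every such }k.\label{ld2}
\end{align}
We say that the noise \emph{follows} $k$ if $\|\sqrt\eta\,\Xi-\Xi^k\|<\iota$. We choose $\iota$ so small that the solution then differs from the controlled solution by less than all the margins in Lemma \ref{lemD}.

Define the stopping times
$$t_0:=0,\qquad t_{j+1}:=\inf\{t\ge t_j+1:\ u(t)\in\CS\}.$$
Call the $j$-th cycle \emph{typical} if the noise after $t_j$ follows a control of action at most $(1+4\gamma')V_*$. In a typical cycle, by (a) and (c), we have $\min\{t_{j+1},\tau_\beta\}\le t_j+T/\delta$.

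Let $n:=\lceil e^{(1+2\gamma')V_*/\eta}\rceil$. By \eqref{ld1} and the strong Markov property, with probability tending to one all those of the first $n$ cycles which begin before $\tau_\beta$ are typical. By (d) and \eqref{ld2}, the conditional probability of an exit during $[t_j,t_j+T/\delta]$ is at least $e^{-(1+3\gamma'/2)V_*/\eta}$. If we take only every $\lceil T/\delta\rceil$-th value of $j$, these intervals do not overlap. Hence $\mathbb P(t_n<\tau_\beta)\to0$. So with probability tending to one, $\tau_\beta\le nT/\delta$ and all cycles up to $\tau_\beta$ are typical.

If the noise follows a control of action at most $(1-3\gamma')V_*$, then (a) and (b) show that there is no exit in that cycle. Every cycle lasts at least one unit of time. So \eqref{ld1} gives $\tau_\beta\ge e^{(1-4\gamma')V_*/\eta}$ with probability tending to one. Together with (a), this proves (i).

If $V\le(1-\gamma)V_\beta$, then the second part of (a) holds in every typical cycle. The exit is then possible only with $\xi(\tau_\beta)\notin J$. Since $u(\tau_\beta)$ lies in the closure of $\mathcal T_\beta$, this point is within $\delta$ of an endpoint. By (b), for $\gamma'$ small, $K=K(p)-\Delta K$ at that endpoint. This proves (ii).

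If $V\ge(1+\gamma)V_\beta$, then (b) gives the bound in (iii) and keeps $\xi(t)$ in $J$. So one of the two inequalities defining $\mathcal T_\beta$ fails at time $\tau_\beta$ for this center. By (a), this means $|u|\le\beta$ at a point outside the annulus. \qed

\subsection{Proof of Theorem \ref{thmA}}
We may assume that $\gamma$ is small. Since $\tau\ge\tau_\beta$ and $V_\beta\to\frac12$ as $\beta\to0$, the lower bound follows from Theorem \ref{thmB}.

Suppose that $V\le\frac12(1-\gamma/2)$. We apply Theorem \ref{thmB}(ii) with a small $\beta$ and an arc slightly larger than $J$. At its exit time the solution is negative near $J$, so it has left $\mathcal N$. This gives the upper bound.

Suppose now that $V\ge\frac12(1-\gamma/2)$, so that $\delta\le C\ell^2$. We use the original time. It suffices to show that, from every initial state, the solution leaves $\mathcal N$ within a fixed time with probability at least $e^{-(1/2+\gamma/8)/\eta}$.

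With probability at least $\frac12$ the stochastic convolution $\sqrt\eta\,\Xi$ is bounded by $1$ on $[0,1]$. Arguing as for \eqref{osc} with $u-\sqrt\eta\,\Xi$, we then get a universal bound on $\|u(1)\|_\infty$. From there we follow the uncontrolled flow, which stays bounded by a universal constant $C_1$.

Put $\nu:=(-1-\min u)_+$. For $-1-\nu\le u\le0$ we have $f(u)\ge\nu(2+\nu)u$. Hence $\langle f(u)\rangle\ge-\nu(2+\nu)-C\langle u_+\rangle$. The maximum principle then gives
$$\dot\nu\le-\nu^2(2+\nu)+C\langle u_+\rangle .$$
If at some time $|\{u>\delta^2\}|\ge3\delta^2$, then every function within uniform distance $\delta^2$ of $u$ lies outside $\mathcal N$. Otherwise $\langle u_+\rangle\le C\delta^2$, and after a fixed time $\nu$ is less than the constant $\iota$ of Lemma \ref{lemN}.

We then apply the control of that lemma with $\beta=0$ and action at most $\frac12+\frac\gamma{16}$. It makes $u\ge c$ on an interior disc of radius $c\ell$. As $\delta\le C\ell^2$, the area of this disc exceeds $3\delta^2$. In both cases \eqref{ld2}, with the continuity of the solution map in the uniform norm, gives the required probability. \qed

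\section{Estimates}\label{sec5}

In this section we prove the time-independent results used above. Throughout, $v\in H^2(\Omega)$, $|v|\le1$ and $\partial_nv=0$. We put $\mu:=e\,dx$ and $Z_b:=\{|v|\le b\}$ for $b\in(0,1)$. We rely on three published theorems.

\begin{enumerate}
\item[(RS)] R\"oger and Sch\"atzle \cite[Theorems 4.1, 5.1 and Proposition 4.9]{RS}. Let $\eps\to0$, with $E+\CW$ bounded on an open subset of $\R^2$. Then $\zeta\to0$ in $L^1_{\rm loc}$ of that set. Along a subsequence, $\mu$ converges there to the weight measure of an integral $1$-varifold, and $\ST\,dx$ converges to $\mathbf s\otimes\mathbf s$ times this measure, where $\mathbf s$ is the unit tangent.
\item[(Ch)] Chen \cite[Theorem 3.6]{Ch96}. For every $\gamma>0$ there is $C_\gamma$ such that, for small $\eps$ and all $v$ as above, $\int_\Omega\zeta_+\le\gamma E+C_\gamma\eps^2\CW$.
\item[(Al)] Allard \cite[Section 8]{Al}. There is $c>0$ with the following property. Let an integral $1$-varifold with weight $\mu$ and generalized curvature $\mathbf k$ satisfy $x\in\operatorname{supp}\mu$, $\mu(B_r(x))\le2r(1+c)$ and $r\int_{B_r(x)}|\mathbf k|^2d\mu\le c$. Then in $B_{cr}(x)$ it is a $C^1$ graph of multiplicity one.
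\end{enumerate}

\begin{lemma}\label{lemC}
If the Lipschitz function $\chi$, with $|\chi|\le1$, vanishes on $Z_b$, then
$$\int\chi^2e\le C_b\,\eps^2\Big(\int|\nabla\chi|^2e+\CW\Big).$$
\end{lemma}

\begin{proof}
Put $v_1:=v-\operatorname{sgn}v$. Outside $Z_b$ we have $f(v)v_1\ge bv_1^2$ and $F(v)\le v_1^2$. Test $H$ with $\chi^2v_1$ and use Young's inequality.
\end{proof}

\begin{lemma}\label{lemQ}
If $\eps\to0$ and $E+\CW$ is bounded, then $\int_\Omega|\zeta|\to0$.
\end{lemma}

\begin{proof}
By (RS) and (Ch) we only have to exclude that $\zeta_-$ concentrates on $\partial\Omega$. Let $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=0$ and $\varphi'(0)=1$. We use \eqref{stress} with $\Lambda=0$ and $X=\omega\varphi(r/\omega)\nabla r$. With $\ST_{rr}:=\nabla r\cdot\ST\nabla r$, this gives $\int\varphi'(r/\omega)\ST_{rr}=O(\omega)$. Letting $\eps\to0$ and then $\omega\to0$, we see that the limit of $\ST_{rr}\,dx$ does not charge $\partial\Omega$. Since $\ST_{rr}\ge-\zeta$, we have $\zeta_-\le\ST_{rr}+\zeta_+$, and the claim follows.
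\end{proof}

The next lemma is a lower density bound which holds up to the boundary. For related results in the interior see \cite{DW}.

\begin{lemma}\label{lemL}
For $b\in(0,1)$ there is $c_b>0$ such that, for all $x_0\in Z_b$,
$$\mu(B_r(x_0))\ge c_b\,r\qquad\text{whenever}\quad\eps\le r\le c_b/(1+\CW).$$
\end{lemma}

\begin{proof}
We may assume $\eps\CW\le1$. By the $H^2$ estimate for the Neumann problem, $v$ is then uniformly H\"older continuous on the scale $\eps$. Hence
\begin{equation}\label{micro}
\mu(B_\eps(x))\ge\frac1{c_0\eps}\int_{B_\eps(x)}F(v)\ge c\eps\qquad\text{for }x\in Z_b .
\end{equation}
For every $x$, one choice of sign gives $\int_{B_{2\eps}(x)}(v\pm1)^2\le C\int_{B_{3\eps}(x)}F(v)$. This is clear if $v$ has no zero in $B_{2\eps}(x)$, and otherwise it follows from \eqref{micro}. Caccioppoli's inequality for $v\pm1$, summed over a cover by balls of radius $\eps$, now gives
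\begin{equation}\label{cacc}
\mu(B_r)\le\frac C\eps\int_{B_{r+4\eps}}F(v)+C\eps^2\CW .
\end{equation}
All balls are centered at $x_0$ from now on.

Let $\gamma>0$ be small. Suppose that $r$ is the least radius not smaller than $\eps$ with $\mu(B_r)\le\gamma r$, and that $r(1+\CW)\le\gamma^4$. Put $L:=c/(8\gamma)$. By \eqref{micro}, $r\ge8L\eps$. So $B_r\setminus B_{r/2}$ contains at least $r/(4L\eps)$ disjoint annuli of width $L\eps$, and one of them has measure at most $4\gamma L\eps=c\eps/2$. By \eqref{micro}, this annulus meets $Z_b$ only within distance $\eps$ of its edges. By Lemma \ref{lemC}, its middle third has measure at most $CL^{-2}\eps+C\eps^2\CW$.

We use \eqref{stress} with $\Lambda=0$ and with a dilation field cut off across this middle third. We take the field $x-x_0$ if $B_r$ does not meet $\partial\Omega$. Otherwise we take $X_\xi$, where $\xi$ is the boundary point nearest to $x_0$. Since $\operatorname{tr}\ST=2F(v)/(c_0\eps)\ge0$, we get
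$$\frac1\eps\int_{B_{r/2}}F(v)\le\frac{Cr}{L\eps}\big(L^{-2}\eps+\eps^2\CW\big)+C\gamma r^2+Cr\sqrt{\gamma r\CW}\le C\gamma^2r .$$
By \eqref{cacc}, $\mu(B_{r/4})\le C\gamma^2r<\gamma r/4$ if $\gamma$ is small. This contradicts the minimality of $r$.
\end{proof}

\begin{lemma}\label{lemS}
There is $\theta_0>0$ with the following property. Consider a sequence with $\delta\to0$, $\eps/\delta\to0$, $\int|\zeta|=o(\delta)$ and $\int G(v)=A_0+o(\delta^2)$. Assume that
$$g(v,\xi)\le\theta_0,\qquad E\le(1+\theta_0)\pi\delta,\qquad|\Lambda|\le2/\delta,\qquad\delta\CW_\Lambda\le\iota\le\theta_0,$$
and rescale about $\xi$.

Then along a subsequence there is an embedded closed $W^{2,2}$ curve $\Gamma$ with the following properties. It is symmetric about the axis, has length at most $7$, encloses the area $\pi$, and satisfies
$$\int_\Gamma(\kappa-\lim\delta\Lambda)^2\le C\iota .$$
The measures $\mu$ and $\ST\,dx$ converge to $\mathcal H^1$ and $\mathbf s\otimes\mathbf s\,\mathcal H^1$ on the upper half of $\Gamma$. For every $\alpha>0$ we eventually have $\pm v\ge1-\alpha$ on $\{\pm d\ge\alpha\}$, where $d$ is the signed distance to $\Gamma$.

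In particular, if $\delta\CW_\Lambda\to0$, then $\Gamma$ is a unit circle and $\delta\Lambda\to1$.
\end{lemma}

\begin{proof}
We have $\CW\le C/\delta$. By Lemma \ref{lemC}, no energy remains in the limit outside the annulus $\{||x|-1|\le\theta_0\}$. Along a subsequence, $\mu$ and $\ST\,dx$ converge on the closed half plane, $\delta\Lambda\to\Lambda_0$, and $G(v)$ converges in $L^1$ to an indicator function $\chi$. We add to each limit its mirror image, and keep the letters $\mu,\ST,\chi$.

Since $\zeta\to0$, the matrix measure $\ST$ is nonnegative and has trace $\mu$. Also $|\nabla\chi|\le\mu$, $\int\chi=\pi$ and $\mu(\R^2)\le2\pi(1+\theta_0)$. The function $\chi$ equals $1$ inside the annulus and $0$ outside it.

The sum of a vector field and its mirror image is tangent to the axis. So \eqref{stress} gives, for all $X\in C^1(\R^2;\R^2)$,
\begin{equation}\label{limit}
\int DX:d\ST=\Lambda_0\int\chi\dv X+\int\mathbf h\cdot X\,d\mu,\qquad\int|\mathbf h|^2d\mu\le C\iota .
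\end{equation}
By (RS), $\mu$ and $\ST$ come from an integral varifold away from the axis.

\emph{Step 1: there is no mass on the axis.} Let $\mu^0$ be the restriction of $\mu$ to the axis. As in Lemma \ref{lemQ}, the fields $\omega\varphi(x_2/\omega)e_2$ show that $\ST_{22}$ does not charge the axis. Hence $\mu^0\le\ST_{11}$.

Let $\varphi\ge0$ be continuous with compact support in $\{|x_1|>1-2\theta_0\}$. In \eqref{limit} take $X=e_1\int_{-\infty}^{x_1}\varphi$. Over the support of $\varphi$, the vertical sections of $\{\chi=1\}$ have length at most $C\sqrt{\theta_0}$. So
$$\int\varphi(x_1)\,d\ST_{11}\le C\big(\sqrt{\theta_0}+\sqrt\iota\big)\|\varphi\|_{L^1},\qquad\text{and hence}\qquad\mu^0\le C\sqrt{\theta_0}\,\mathcal H^1 .$$

The measure $\mu-\mu^0$ does not charge the axis, so it has zero one-dimensional density at $\mathcal H^1$-almost every point of the axis. If $\mu^0\ne0$, there is therefore a point of $\operatorname{supp}\mu$ at which the upper density of $\mu$ is at most $C\sqrt{\theta_0}$. On the other hand, by Lemma \ref{lemC} every point of $\operatorname{supp}\mu$ in the closed upper half plane is a limit of points of $Z_{1/2}$. By Lemma \ref{lemL}, its lower density is at least a fixed positive constant. For small $\theta_0$ this is a contradiction. So $\mu^0=0$, and $\mu$ is an integral varifold in the whole plane. By \eqref{limit}, its generalized curvature is bounded in $L^2(\mu)$ by an absolute constant.

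\emph{Step 2: the support is one curve.} Let $x\in\operatorname{supp}\mu$ and let $r$ be small. Every ray from the origin crosses the boundary of $\{\chi=1\}$. So the mass of $\mu\ge|\nabla\chi|$ outside the sector spanned by $B_r(x)$ is at least $(1-\theta_0)(2\pi-2r-Cr^2-C\theta_0)$. Therefore
$$\mu(B_r(x))\le2r+Cr^2+C\theta_0 .$$
Fix a small $r$, and then $\theta_0\le r^2$. By (Al), the support of $\mu$ is a disjoint union of embedded closed curves of multiplicity one, each of length at least $cr$.

One of these curves separates the origin from infinity, and has length at least $2\pi(1-\theta_0)$. If $\theta_0$ is small, the bound on the total mass leaves no room for another. This curve $\Gamma$ is symmetric and bounds $\{\chi=1\}$. By \eqref{limit} it is of class $W^{2,2}$, with $|\kappa-\Lambda_0|\le|\mathbf h|$.

Finally, by Lemma \ref{lemL}, a point of $Z_{1-\alpha}$ at distance at least $\alpha/2$ from $\Gamma$ would carry a fixed amount of energy away from $\Gamma$. So eventually there is no such point. The sign of $v$ is determined by the convergence of $G(v)$ to $\chi$ and, far away, by the bound on the gap.
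\end{proof}

\end{document}
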